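\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rank}{Rank}

\title[Gaussian maps and symmetric polynomials]{Higher Gaussian maps of hyperelliptic curves and symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faro, Frediani and Lacopo on the ranks and kernels of the even Gaussian maps $\mu_{2k}$ of a hyperelliptic curve. Quadrics are written as symmetric polynomials in two variables, and the kernel of $\mu_{2k}$ consists of the multiples of $(x_1-x_2)^{2k+2}$. In the same notation, the second fundamental form of the hyperelliptic Torelli map is multiplication by one polynomial, and their theorems on isotropic subspaces and asymptotic directions follow from its linear term. The result on asymptotic directions is extended from a space of higher Schiffer variations of dimension $\lfloor g/2\rfloor$ to one of dimension $g-2$, which is optimal in every genus.
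\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The first is to give an elementary proof of the main theorem of Faro, Frediani and Lacopo \cite{ffl}, which computes the ranks of the higher even Gaussian maps of a hyperelliptic curve. The second is to obtain by the same method their results on the second fundamental form of the hyperelliptic locus.

Throughout, $C$ is a complex hyperelliptic curve of genus $g\geq 3$, and a superscript $+$ denotes invariants under the hyperelliptic involution $\sigma$. The even Gaussian maps start from the multiplication map $\mu_0:S^2H^0(K_C)\to H^0(K_C^{\otimes 2})^+$, with kernel $I_2$, and continue with
$$\mu_{2k}:\Ker(\mu_{2k-2})\longrightarrow H^0(K_C^{\otimes 2k+2}),\qquad k\geq 1.$$
Gaussian maps go back to Wahl \cite{wahl1}. For hyperelliptic curves, the first map $\mu_1$ has rank $2g-3$ by \cite{wahl}, \cite{cm}, and $\mu_2$ has rank $2g-5$ by \cite{cf}. The even maps of arbitrary order are described by the following result, which is \cite[Theorem 1.1]{ffl}.

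\begin{theorem}[See Theorem \ref{rank}]\label{A}
For $0\leq k\leq\frac{g-1}{2}$ one has
\begin{align*}
\Rank(\mu_{2k})&=2g-(4k+1),\\
\dim\Ker(\mu_{2k})&=\frac{(g-1)(g-2)}{2}-k(2g-2k-3).
\end{align*}
For $k>\lfloor\frac{g-1}{2}\rfloor$ the domain of $\mu_{2k}$ is zero, and so is its rank.
\end{theorem}

The proof in \cite{ffl} reduces $\mu_{2k}$ to an odd Gaussian map of another line bundle, derives linear equations for the kernel, and counts the independent ones by an induction on determinants. It is the only earlier proof we know of, and it has since been adapted to cyclic trigonal curves in \cite{lacopo}. We need none of these three steps. An element of $S^2H^0(K_C)$ is a symmetric polynomial in $x_1,x_2$, its order of vanishing along the diagonal is the exponent of $x_1-x_2$ in it, and the theorem becomes a count of monomials. On $\mathbb P^1$ this is a classical argument, underlying the Clebsch--Gordan decomposition; see \cite{wahl2} for the corresponding filtration on flag varieties. Our observation is that it applies to $C$ unchanged, because the order along the diagonal can be measured away from the Weierstrass points.

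Now let $j_h:\mathcal H_g\to\mathcal A_g$ be the Torelli map on the moduli space of hyperelliptic curves, an orbifold immersion by \cite{os}. Its second fundamental form for the Siegel metric is given at $[C]$ by a linear map
$$\rho_{HE}:I_2\longrightarrow S^2\big(H^0(K_C^{\otimes 2})^+\big),$$
so each $\rho_{HE}(Q)$ is a quadric on the tangent space $H^1(T_C)^+$. The odd higher Schiffer variations at a Weierstrass point $p$ span subspaces
$$V_k=\langle\xi_p^1,\xi_p^3,\dots,\xi_p^{2k+1}\rangle\subset H^1(T_C)^+.$$
The next statement is \cite[Theorem 1.2]{ffl}.

\begin{theorem}[See Theorem \ref{isotropic}]\label{B}
Let $0\leq k\leq\lfloor\frac{g-3}{2}\rfloor$.
\begin{enumerate}
\item If $Q\in\Ker(\mu_{2k})$ and $l,m$ are odd with $l+m\leq 4k+3$, then $\rho_{HE}(Q)(\xi_p^l\odot\xi_p^m)=0$.
\item Some $Q\in\Ker(\mu_{2k})$ satisfies $\rho_{HE}(Q)(\xi_p^{2k+1}\odot\xi_p^{2k+3})\neq0$.
\end{enumerate}
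Thus $V_k$ is isotropic for $\rho_{HE}(\Ker(\mu_{2k}))$, and $V_{k+1}$ is not.
\end{theorem}

As in \cite{cfp}, a nonzero vector $\zeta\in H^1(T_C)^+$ is \emph{asymptotic} if $\rho_{HE}(Q)(\zeta\odot\zeta)=0$ for every $Q\in I_2$. The following result is proved in \cite[Theorem 1.3]{ffl} for the subspace $V_{\lfloor (g-2)/2\rfloor}$ of $V_{g-3}$, which is a proper subspace when $g\geq5$.

\begin{theorem}[See Theorem \ref{asymptotic}]\label{C}
The asymptotic directions in $V_{g-3}$ are the nonzero multiples of $\xi_p^1$.
\end{theorem}

In no genus can $V_{g-3}$ be replaced by $V_{g-2}$ (Example \ref{sharp}). The larger range also gives the bound $g+1$ of Frediani and Pirola \cite[Theorem 6.2]{fp} for the dimension of totally geodesic germs in the hyperelliptic locus (Corollary \ref{bound}), whereas the range in \cite{ffl} led to $\lfloor\frac{3g+1}{2}\rfloor$.

We deduce Theorems \ref{B} and \ref{C} from the fact that $\rho_{HE}$ is multiplication by a fixed polynomial (Theorem \ref{product}). This is a polynomial form of known results. Colombo, Frediani and Ghigi \cite{cfg}, building on \cite{cpt}, showed that the second fundamental form of the Torelli map is multiplication by a bidifferential, and the hyperelliptic case is treated in \cite[Section 5]{cftrans} and \cite[Section 6]{fp}. Expressing such a bidifferential on a hyperelliptic curve through a symmetric polynomial goes back to Klein (see \cite{bel}). We prove the formula directly from the definition of $\rho_{HE}$. The strategy of isolating the highest Schiffer variation with a suitable quadric comes from \cite{frediani} and \cite{ffl}, but no result of \cite{ffl} is used.

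The paper is organized as follows. Section \ref{gauss} fixes the definition of the Gaussian maps, and Section \ref{ranks} contains the whole proof of Theorem \ref{A}. Sections \ref{schiffer} and \ref{second} express Schiffer variations and the second fundamental form in terms of polynomials. Theorems \ref{B} and \ref{C} are proved in Section \ref{iso}.

\section{Gaussian maps}\label{gauss}

Identify $H^0(K_C)\otimes H^0(K_C)$ with $H^0(C\times C,K_C\boxtimes K_C)$, and let $\Delta\subset C\times C$ be the diagonal. The $n$-th Gaussian map is the restriction
$$\Phi_n:H^0\big((K_C\boxtimes K_C)(-n\Delta)\big)\longrightarrow H^0\big((K_C\boxtimes K_C)(-n\Delta)|_\Delta\big)\cong H^0(K_C^{\otimes n+2}).$$
In a local coordinate $z$ it is, up to a normalizing constant,
\begin{equation}\label{local}
(z_1-z_2)^n\,h(z_1,z_2)\,dz_1dz_2\longmapsto h(z,z)\,dz^{n+2}.
\end{equation}
The map $\mu_n$ is the restriction of $\Phi_n$ to symmetric tensors if $n$ is even, and to alternating tensors if $n$ is odd.

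A nonzero symmetric tensor has even order along $\Delta$. Indeed, for odd $n$ its function $h$ in \eqref{local} is antisymmetric, so $h(z,z)=0$. Hence, if we put
$$D_k=\{Q\in S^2H^0(K_C):\ Q\text{ vanishes to order at least }2k\text{ along }\Delta\},$$
then for every $k\geq0$
\begin{equation}\label{domain}
\mu_{2k}\text{ has domain }D_k\text{ and kernel }D_{k+1}.
\end{equation}

\section{Ranks of the Gaussian maps of a hyperelliptic curve}\label{ranks}

Choose an equation
\begin{equation}\label{curve}
y^2=\prod_{j=1}^{2g+2}(x-t_j)
\end{equation}
for $C$ and put $\omega=dx/y$, so that $\omega,x\omega,\dots,x^{g-1}\omega$ is a basis of $H^0(K_C)$. Let $x_1,x_2$ and $\omega_1,\omega_2$ be the pullbacks of $x$ and $\omega$ from the two factors of $C\times C$.

Let $\Sigma_n$ be the space of symmetric polynomials in $x_1,x_2$ of degree at most $n$ in each variable, with $\Sigma_n=0$ for $n<0$. The polynomials $x_1^rx_2^s+x_1^sx_2^r$ with $0\leq r\leq s\leq n$ form a basis, so
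\begin{equation}\label{dim}
\dim\Sigma_n=\frac{(n+1)(n+2)}{2}\qquad\text{for } n\geq-2.
\end{equation}
In this notation $S^2H^0(K_C)=\Sigma_{g-1}\,\omega_1\omega_2$.

\begin{theorem}\label{rank}
For every $k\geq0$,
\begin{equation}\label{kernel}
\Ker(\mu_{2k})=(x_1-x_2)^{2k+2}\,\Sigma_{g-3-2k}\;\omega_1\omega_2 .
\end{equation}
If $2k\leq g-1$, this space has dimension $\frac{(g-1)(g-2)}{2}-k(2g-2k-3)$, and $\mu_{2k}$ has rank $2g-(4k+1)$. If $2k>g-1$, the domain of $\mu_{2k}$ is zero.
\end{theorem}

\begin{proof}
Let $0\neq P\in\Sigma_{g-1}$. Since $\Delta$ is irreducible, the order of $P\omega_1\omega_2$ along $\Delta$ can be computed near any one point $(q,q)$. Choose $q$ in the affine curve \eqref{curve} with $y(q)\neq0$. Near $q$ the function $x$ is a coordinate and $\omega$ has no zero, so this order is the exponent of $x_1-x_2$ in $P$. Division by $(x_1-x_2)^{2k}$ preserves symmetry and lowers the degree in each variable by $2k$. Therefore
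$$D_k=(x_1-x_2)^{2k}\,\Sigma_{g-1-2k}\;\omega_1\omega_2\qquad\text{for all }k\geq0.$$
By \eqref{domain}, this gives \eqref{kernel} and the last assertion. If $n=g-1-2k\geq0$, then \eqref{dim} gives
\begin{align*}
\dim\Ker(\mu_{2k})&=\dim\Sigma_{n-2}=\frac{n(n-1)}{2}=\frac{(g-1)(g-2)}{2}-k(2g-2k-3),\\
\Rank(\mu_{2k})&=\dim\Sigma_n-\dim\Sigma_{n-2}=2n+1=2g-(4k+1).\qedhere
\end{align*}
\end{proof}

This proves Theorem \ref{A}.

\begin{remark}
The argument also gives the images, and it applies to the odd maps. For $0\leq n\leq g-1$ of either parity, $\mu_n$ is the map
$$(x_1-x_2)^nR\,\omega_1\omega_2\longmapsto R(x,x)\,dx^n\,\omega^2,\qquad R\in\Sigma_{g-1-n}.$$
Here $R(x,x)$ runs over all polynomials of degree at most $2(g-1-n)$, so $\Rank(\mu_n)=2g-2n-1$.
\end{remark}

\section{Schiffer variations at a Weierstrass point}\label{schiffer}

The space $H^0(K_C^{\otimes2})^+$ has basis $\omega^2,x\omega^2,\dots,x^{2g-2}\omega^2$. Let $e_0,\dots,e_{2g-2}$ be the dual basis of $H^1(T_C)^+$. We say that a vector has \emph{level} $a$ if it has the form $\sum_{r\leq a}\lambda_re_r$ with $\lambda_a\neq0$.

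Fix a Weierstrass point $p$, and translate $x$ so that $p=(0,0)$. Let $z$ be a coordinate centred at $p$ with $\sigma^*z=-z$, and let $\beta$ be a bump function equal to $1$ near $p$. The Schiffer variation $\xi_p^n\in H^1(T_C)$ is the Dolbeault class of $z^{-n}\,\bar\partial\beta\otimes\partial/\partial z$. It is $\sigma$-invariant for odd $n$. By the formulas of Stokes and Cauchy, it acts on quadratic differentials by
\begin{equation}\label{residue}
\xi_p^n\big(\varphi(z)\,dz^2\big)=\frac{2\pi i}{(n-1)!}\,\varphi^{(n-1)}(0)
\end{equation}
(see \cite[Lemma 2.2]{frediani}).

\begin{lemma}\label{level}
For $0\leq a\leq 2g-2$ the vector $\xi_p^{2a+1}$ has level $a$. Hence $V_a=\langle e_0,\dots,e_a\rangle$.
\end{lemma}

\begin{proof}
The differential $x^r\omega^2$ vanishes to order exactly $2r$ at $p$. By \eqref{residue}, $\xi_p^{2a+1}$ is zero on it if $r>a$, and nonzero if $r=a$.
\end{proof}

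We have $S^2(H^0(K_C^{\otimes2})^+)=\Sigma_{2g-2}\,\omega_1^2\omega_2^2$. For $B\in\Sigma_{2g-2}$, write $\langle B,\zeta\odot\zeta'\rangle$ for the value of the bilinear form $B\,\omega_1^2\omega_2^2$ on $\zeta,\zeta'\in H^1(T_C)^+$. Thus $\langle B,e_r\odot e_s\rangle$ is the coefficient of $x_1^rx_2^s$ in $B$.

\begin{lemma}\label{leading}
Let $\zeta,\zeta'$ have levels $a,b$, and suppose that $B\in\Sigma_{2g-2}$ has no monomial of total degree less than $a+b$. Then $\langle B,\zeta\odot\zeta'\rangle\neq0$ if and only if $x_1^ax_2^b$ occurs in $B$.
\end{lemma}

\begin{proof}
Only monomials $x_1^rx_2^s$ with $r\leq a$ and $s\leq b$ contribute to the pairing. Among these, $x_1^ax_2^b$ alone has total degree at least $a+b$.
\end{proof}

\section{The second fundamental form of the hyperelliptic locus}\label{second}

We first recall the definition of $\rho_{HE}$ (see \cite[Sections 2, 3 and 5]{cftrans}). The Hodge bundle $\mathcal F$, with fibre $H^0(K_C)$, carries the connection $\nabla$ obtained by composing the Gauss--Manin connection $\nabla^{GM}$ with the projection $H^1(C,\mathbb C)\to H^{1,0}(C)$. The induced connection on $S^2\mathcal F=j_h^*\Omega^1_{\mathcal A_g}$ is that of the Siegel metric, and the codifferential of $j_h$ is $\mu_0$. For $Q\in I_2$, the symmetric tensor $\rho_{HE}(Q)$ is defined by its contractions
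\begin{equation}\label{defrho}
\rho_{HE}(Q)(v)=\mu_0(\nabla_v\widetilde Q),\qquad v\in H^1(T_C)^+.
\end{equation}
Here $\widetilde Q$ is any section of $\Ker(\mu_0)$ extending $Q$ along a family of hyperelliptic curves with Kodaira--Spencer class $v$.

By \eqref{kernel}, the elements of $I_2$ are the quadrics
$$Q_R=(x_1-x_2)^2R\,\omega_1\omega_2,\qquad R\in\Sigma_{g-3}.$$

\begin{theorem}\label{product}
There is a polynomial $F\in\Sigma_{g+1}$ such that
$$\rho_{HE}(Q_R)=RF\,\omega_1^2\omega_2^2\qquad\text{for all }R\in\Sigma_{g-3}.$$
For every branch point $t_j$, the polynomial $F(t_j,x)$ has a simple zero at $x=t_j$.
\end{theorem}

\begin{proof}
Let $t_j$ vary in \eqref{curve}, keeping the other branch points fixed, and let $v_j$ be the Kodaira--Spencer class. The lift of $\partial/\partial t_j$ which keeps $x$ constant is holomorphic except at the point $(t_j,0)$. There, in the coordinate $z=\sqrt{x-t_j}$, it equals $\partial/\partial t_j-(2z)^{-1}\partial/\partial z$. So $v_j$ is a nonzero multiple of the first Schiffer variation at $(t_j,0)$. By \eqref{residue} there is a constant $\kappa_j\neq0$ such that
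\begin{equation}\label{evaluation}
v_j\big(f(x)\,\omega^2\big)=\kappa_jf(t_j)\qquad\text{whenever }\deg f\leq 2g-2.
\end{equation}

Let $h(x)$ be a polynomial of degree at most $g-1$, independent of $t_j$. Differentiating the periods of $h\omega$ under the integral sign gives
$$2\nabla^{GM}_{v_j}(h\omega)=\Big[\frac{h(x)\,\omega}{x-t_j}\Big]=\Big[\frac{h(x)-h(t_j)}{x-t_j}\,\omega\Big]+h(t_j)\Big[\frac{\omega}{x-t_j}\Big].$$
The first form on the right is holomorphic. The form $\omega/(x-t_j)$ has only one pole, hence no residue, so it does define a class in $H^1(C,\mathbb C)$. Write the $(1,0)$-part of this class as $u_j(x)\,\omega$, with $\deg u_j\leq g-1$. Then
\begin{equation}\label{connection}
2\nabla_{v_j}(h\omega)=\Big(\frac{h(x)-h(t_j)}{x-t_j}+h(t_j)\,u_j(x)\Big)\,\omega .
\end{equation}

The polynomial $P=(x_1-x_2)^2R$ defines an element of $\Ker(\mu_0)$ on every curve of the family, so we may take $\widetilde Q=P\omega_1\omega_2$ in \eqref{defrho}. As $P$ is symmetric, the two terms of the Leibniz rule have the same image under $\mu_0$. Using \eqref{connection} and $P(x,x)=0$, we get
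$$\rho_{HE}(Q_R)(v_j)=\Big(\frac{P(x,x)-P(t_j,x)}{x-t_j}+P(t_j,x)\,u_j(x)\Big)\omega^2=R(t_j,x)\,G_j(x)\,\omega^2,$$
where $G_j(x)=(x-t_j)^2u_j(x)-(x-t_j)$. Now write $\rho_{HE}(Q_R)=B_R\,\omega_1^2\omega_2^2$ with $B_R\in\Sigma_{2g-2}$. By \eqref{evaluation},
\begin{equation}\label{values}
\kappa_jB_R(t_j,x)=R(t_j,x)\,G_j(x),\qquad j=1,\dots,2g+2.
\end{equation}

Put $F=B_1$. Then $F(t_j,x)=G_j(x)/\kappa_j$ has a simple zero at $t_j$ and degree at most $g+1$. For $s>g+1$, the coefficient of $x_2^s$ in $F$ is therefore a polynomial in $x_1$ of degree at most $2g-2$ with $2g+2$ roots, so it is zero. By symmetry $F\in\Sigma_{g+1}$. Finally, $B_R-RF$ lies in $\Sigma_{2g-2}$, and by \eqref{values} it vanishes on each of the $2g+2$ lines $x_1=t_j$. Hence $B_R=RF$.
\end{proof}

\section{Isotropic subspaces and asymptotic directions}\label{iso}

Let $p=(0,0)$ be a Weierstrass point, as in Section \ref{schiffer}. The polynomial $F$ is symmetric and $F(0,x)$ has a simple zero at $0$, so
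\begin{equation}\label{linear}
F=c\,(x_1+x_2)+(\text{terms of total degree}\geq2),\qquad c\neq0.
\end{equation}
This is all we need to know about $F$ for the next two theorems. Theorem \ref{B} follows from the first, by \eqref{kernel} and by taking $R=1$ in part (2).

\begin{theorem}\label{isotropic}
Let $0\leq k\leq\lfloor\frac{g-3}{2}\rfloor$, and let $Q=(x_1-x_2)^{2k+2}R\,\omega_1\omega_2$ with $R\in\Sigma_{g-3-2k}$.
\begin{enumerate}
\item $\rho_{HE}(Q)(\xi_p^l\odot\xi_p^m)=0$ for all odd $l,m$ with $l+m\leq4k+3$.
\item $\rho_{HE}(Q)(\xi_p^{2k+1}\odot\xi_p^{2k+3})\neq0$ if and only if $R(0,0)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{product} and \eqref{linear}, the polynomial of $\rho_{HE}(Q)$ is
$$(x_1-x_2)^{2k}RF=c\,R(0,0)\,(x_1-x_2)^{2k}(x_1+x_2)+(\text{terms of total degree}\geq2k+2).$$
In (1), the levels $\frac{l-1}{2}$ and $\frac{m-1}{2}$ given by Lemma \ref{level} have sum at most $2k$, so the value is zero by Lemma \ref{leading}. In (2), the levels are $k$ and $k+1$, and the coefficient of $x_1^kx_2^{k+1}$ is
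$$(-1)^kc\,R(0,0)\left(\binom{2k}{k}-\binom{2k}{k+1}\right)=\frac{(-1)^kc}{k+1}\binom{2k}{k}R(0,0).$$
Lemma \ref{leading} again gives the assertion.
\end{proof}

\begin{theorem}\label{asymptotic}
A nonzero vector $\zeta\in V_{g-3}$ is asymptotic if and only if it is a multiple of $\xi_p^1$.
\end{theorem}

\begin{proof}
The vector $\xi_p^1$ is asymptotic by Theorem \ref{isotropic} with $k=0$. If $\zeta$ is not a multiple of $\xi_p^1$, its level $a$ satisfies $1\leq a\leq g-3$. Then $R=(x_1x_2)^{a-1}(x_1+x_2)$ belongs to $\Sigma_{g-3}$, and
$$RF=c\,(x_1x_2)^{a-1}(x_1+x_2)^2+(\text{terms of total degree}\geq2a+1).$$
The coefficient of $x_1^ax_2^a$ is $2c\neq0$. By Lemma \ref{leading}, $\rho_{HE}(Q_R)(\zeta\odot\zeta)\neq0$.
\end{proof}

\begin{example}\label{sharp}
For any $g\geq3$, let $C$ be the curve $y^2=x^{2g+2}-x$. It has the automorphism $(x,y)\mapsto(\varepsilon^2x,\varepsilon y)$, where $\varepsilon$ is a primitive $(2g+1)$-th root of unity. This multiplies $\omega$ by $\varepsilon$ and $Q_1=(x_1-x_2)^2\omega_1\omega_2$ by $\varepsilon^6$. The map $\rho_{HE}$ is intrinsically defined, so it commutes with automorphisms, and
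$$F(\varepsilon^2x_1,\varepsilon^2x_2)=\varepsilon^2F(x_1,x_2).$$
Every monomial of $F$ thus has total degree congruent to $1$ modulo $2g+1$, which forces
$$F=c\,(x_1+x_2)+c'(x_1x_2)^{g+1}$$
for some constant $c'$. For $R\in\Sigma_{g-3}$, the monomial $(x_1x_2)^{g-2}$ cannot occur in $RF$. So $e_{g-2}\in V_{g-2}$ is asymptotic, and it is not a multiple of $\xi_p^1$.
\end{example}

We end by recovering \cite[Theorem 6.2]{fp}, by a variant of the dimension count in \cite[Section 6]{ffl}.

\begin{corollary}\label{bound}
A germ $Y$ of a totally geodesic complex submanifold of $\mathcal A_g$ contained in $j_h(\mathcal H_g)$ has dimension at most $g+1$.
\end{corollary}

\begin{proof}
Let $W\subset H^1(T_C)^+$ be the tangent space of $Y$ at a point $j_h([C])$. Its nonzero vectors are asymptotic, and $F\neq0$, so $W$ is a proper subspace. The first Schiffer variations at the $2g+2$ Weierstrass points span $H^1(T_C)^+$ by \eqref{evaluation}, so we can choose $p$ with $\xi_p^1\notin W$. For this $p$, Theorem \ref{asymptotic} gives $W\cap V_{g-3}=0$. Hence $\dim W\leq(2g-1)-(g-2)=g+1$.
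\end{proof}

\begin{thebibliography}{99}

\bibitem{bel} V.~M. Buchstaber, V.~Z. Enolski and D.~V. Leykin, \emph{Multi-dimensional sigma-functions}, arXiv:1208.0990.

\bibitem{cm} C. Ciliberto and R. Miranda, \emph{Gaussian maps for certain families of canonical curves}, in: Complex projective geometry (Trieste, 1989/Bergen, 1989), London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 106--127.

\bibitem{cf} E. Colombo and P. Frediani, \emph{Some results on the second Gaussian map for curves}, Michigan Math. J. \textbf{58} (2009), 745--758.

\bibitem{cftrans} E. Colombo and P. Frediani, \emph{Siegel metric and curvature of the moduli space of curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1231--1246.

\bibitem{cfg} E. Colombo, P. Frediani and A. Ghigi, \emph{On totally geodesic submanifolds in the Jacobian locus}, Internat. J. Math. \textbf{26} (2015), 1550005.

\bibitem{cfp} E. Colombo, P. Frediani and G.~P. Pirola, \emph{Asymptotic directions in the moduli space of curves}, J. Reine Angew. Math. \textbf{825} (2025), 267--303.

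\bibitem{cpt} E. Colombo, G.~P. Pirola and A. Tortora, \emph{Hodge-Gaussian maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 125--146.

\bibitem{ffl} D. Faro, P. Frediani and A. Lacopo, \emph{Higher Gaussian maps on the hyperelliptic locus and second fundamental form}, arXiv:2406.17408.

\bibitem{frediani} P. Frediani, \emph{Second fundamental form and higher Gaussian maps}, in: Perspectives on four decades of algebraic geometry, Vol.~1, Progr. Math. 351, Birkh\"auser/Springer, 289--311.

\bibitem{fp} P. Frediani and G.~P. Pirola, \emph{On the geometry of the second fundamental form of the Torelli map}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1011--1024.

\bibitem{lacopo} A. Lacopo, \emph{Gaussian maps on trigonal curves}, arXiv:2601.16183.

\bibitem{os} F. Oort and J.~H.~M. Steenbrink, \emph{The local Torelli problem for algebraic curves}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Juillet 1979, Sijthoff \& Noordhoff, 157--204.

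\bibitem{wahl1} J.~M. Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. \textbf{55} (1987), 843--871.

\bibitem{wahl} J.~M. Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. \textbf{32} (1990), 77--98.

\bibitem{wahl2} J.~M. Wahl, \emph{Gaussian maps and tensor products of irreducible representations}, Manuscripta Math. \textbf{73} (1991), 229--259.

\end{thebibliography}

\end{document}
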